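\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\As}{\mathcal{A}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\PR}{\mathbb{PR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{\mathbf{tp}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\Yes}{\mathbf{Y}}
\newcommand{\No}{\mathbf{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\pL}[1]{\exists^{+}\mathscr{L}^{#1}}
\newcommand{\pRL}[1]{\exists^{+}{\curlywedge}\mathscr{L}^{#1}}

\begin{document}

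\title[Homomorphism Preservation for First-Order Recursion]{Homomorphism Preservation for First-Order Recursion in Finite Model Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossman proved that a first-order sentence preserved under homomorphisms of finite structures is equivalent on them to an existential positive sentence. Feder and Vardi proved the corresponding statement for Datalog with negated input atoms and inequalities. In this paper we prove a theorem containing both. A Datalog program may use \emph{arbitrary first-order formulas} in its rules: if the query it defines is preserved under homomorphisms of finite structures, then it can be translated effectively into plain Datalog. The translation keeps linear programs linear and symmetric programs symmetric. We prove infinitary versions for the pebbling and pebble-relation comonads. It follows that a constraint satisfaction problem, with a finite, infinite or promise template, is solvable in linear Datalog if and only if it reduces to reachability by an order-free first-order reduction, if and only if it is definable in second-order Krom logic. In particular, every such problem has bounded pathwidth duality. The proofs rest on an explicit functor that preserves homomorphic equivalence and reduces first-order types to primitive positive types. It also gives a short new proof of Rossman's theorem.
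\end{abstract}

\maketitle

\section{Introduction}

A preservation theorem says that a closure property of a class of structures can always be made visible in the syntax of its definition. Most of the classical preservation theorems fail when only finite structures are allowed. The best known exception concerns homomorphisms. Rossman \cite{Ros08} proved that, over finite structures, a first-order sentence $\phi$ satisfying
\[ \As\models\phi \ \text{ and } \ \As\rightarrow\Bs \quad\Longrightarrow\quad \Bs\models\phi \]
is equivalent to an existential positive sentence.

The homomorphism-closed classes of most interest in computer science are the complements of constraint satisfaction problems (CSPs), and few of these are first-order definable. Their definitions need recursion, and the role of existential positive logic is then played by Datalog. Dalmau \cite{Dal05} related the linear fragment of Datalog to obstructions of bounded pathwidth, and asked whether it accounts for every finite-template CSP in $\mathbf{NL}$. Montacute and Shah \cite{MS24} captured the underlying game by the pebble-relation comonad $\PR_k$, a linear counterpart of the pebbling comonad $\PP_k$ of Abramsky, Dawar and Wang \cite{ADW17}, and put Dalmau's question first among their open problems. It is a preservation question: if a homomorphism-closed problem can be solved by reachability in some graph built from the input, can that graph be built positively?

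Two results delimit what is known about preservation for unrestricted recursion. Feder and Vardi \cite{FV03} showed that negated input atoms and inequalities can be removed from a homomorphism-closed Datalog program, and from a homomorphism-closed sentence of existential finite-variable infinitary logic. These logics have no universal quantifier, so their theorem does not contain Rossman's. On the other side, Dawar and Kreutzer \cite{DK08} gave a homomorphism-closed sentence of least fixed-point logic that is equivalent to no Datalog program. More is known for CSPs with a finite template, where definability in fixed-point logic implies definability in Datalog \cite{ABD09,BK14}. That argument uses the algebraic theory of finite templates. It does not apply to arbitrary homomorphism-closed classes and says nothing about linearity.

In this paper we combine recursion with unrestricted first-order quantification. We call a Datalog program whose rules may test arbitrary first-order properties of the input an \emph{$\FO$-Datalog program}. Our main result (Theorem~\ref{thm:main}) is the following.
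\begin{quote}
\emph{Over finite structures, every $\FO$-Datalog program that is preserved under homomorphisms is equivalent to a plain Datalog program. The plain program is computable, and it is linear, or symmetric, if the given program is.}
\end{quote}
Only the query as a whole is assumed to be preserved. The individual tests need not be, so Rossman's theorem cannot be applied to them. Moreover, a derivation may evaluate them at unboundedly many tuples, all of which have to be controlled at once.

Up to complement, $\FO$-Datalog and its linear fragment are the second-order Horn and Krom logics with first-order side conditions, which capture $\mathbf{P}$ and $\mathbf{NL}$ on ordered structures \cite{Gra92}. The theorem therefore determines which CSPs these logics define without an order, for every template. It answers Dalmau's question positively for order-free first-order reductions to reachability. It also shows that solvability in Datalog, linear Datalog and symmetric Datalog passes along arbitrary first-order reductions between CSPs, and not only along positive ones such as those of \cite{DO24}. We prove corresponding results for the infinitary logics associated with $\PP_k$ and $\PR_k$.

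As in \cite{Ros08}, and in the axiomatic account of Abramsky and Reggio \cite{AR24}, we replace a structure $\As$ by a homomorphically equivalent companion. Our companion $\Psi\As$ is new. It is given by a fixed functor, and each of its elements is a term of bounded size over $\As$. We show that the first-order type, of a given rank, of \emph{every} tuple in $\Psi\As$ is determined by the shape of its terms and the primitive positive type of the elements of $\As$ occurring in them (Theorem~\ref{thm:elim}). The case of the empty tuple already gives Rossman's theorem, though not the optimal quantifier rank of \cite{Ros25}.

\medskip\noindent\textbf{Outline.} Section~\ref{sec:prelim} fixes notation and recalls the logics and comonads involved. Section~\ref{sec:list} defines the list functor, whose composites are our companions. Section~\ref{sec:elim} shows that they turn agreement of positive types into first-order equivalence. Section~\ref{sec:pres} proves the preservation theorems and applies them to constraint satisfaction. Section~\ref{sec:concl} lists the questions that are left open.

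\section{Preliminaries}\label{sec:prelim}

\subsection{Finite model theory}
Fix a finite relational signature $\sigma$ whose arities are positive and at most $\rho$. Structures are finite and non-empty, except that CSP templates may be infinite. We write $A$ for the universe of $\As$, and $[c]$ for $\{1,\dots,c\}$.

An \emph{atom over} a set $U$ is an expression $R(u_1,\dots,u_r)$, where $R\in\sigma$ has arity $r$ and $u_i\in U$. The \emph{facts} of $\As$ are the atoms over $A$ that hold in $\As$. Functions act entrywise on atoms, tuples and sequences. A homomorphism is a function that sends facts to facts, and $\As\rightarrow\Bs$ means that one exists. Substructures need not be induced. The union of two structures is formed by uniting their universes and their sets of facts.

We write $(\As,\vec a)\equiv_q(\Bs,\vec b)$ if the two tuples satisfy the same first-order formulas, with equality, of quantifier rank at most $q$. Treewidth and pathwidth have their usual meaning. In particular, in a decomposition of a structure the entries of each fact lie in a common bag.

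\subsection{Positive types}
Let $n\geq 1$ and $U\subseteq A$. The \emph{$n$-type} $\tp_n(\As,U)$ is the set of all formulas
\[ \exists y_1\dots\exists y_j\ \textstyle\bigwedge\Gamma \]
that are true in $\As$, where $0\leq j\leq n$ and $\Gamma$ is a set of atoms over $U\sqcup\{y_1,\dots,y_j\}$.

\begin{defi}[match]
An \emph{$n$-match from $\As$ to $\Bs$} is a bijection $f\colon U\rightarrow U'$, where $U\subseteq A$ and $U'\subseteq B$ may be empty, that carries $\tp_n(\As,U)$ onto $\tp_n(\Bs,U')$.
\end{defi}

Restrictions, inverses and composites of $n$-matches are $n$-matches. An $n$-match is a partial isomorphism, and is an $n'$-match for all $n'\leq n$. Reading a set of atoms as a structure, we see that $f$ carries $\tp_n(\As,U)$ \emph{into} $\tp_n(\Bs,U')$ if and only if the following holds:
\begin{enumerate}[label=(T)]
\item\label{cond:T} For every homomorphism $h\colon\Ps\rightarrow\As$ and every $Q\subseteq P$ with $h(Q)\subseteq U$ and $|P\setminus Q|\leq n$, some homomorphism $\Ps\rightarrow\Bs$ agrees with $fh$ on $Q$.
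\end{enumerate}

An \emph{$n$-witness} for $U$ in $\As$ is a substructure $\Ws$ of $\As$ with $U\subseteq W$ and $\tp_n(\Ws,U)=\tp_n(\As,U)$. One is obtained by choosing a satisfying assignment for each formula of the type and keeping only the elements and facts used. Hence there is a computable function $w(k,n)$ such that every set of at most $k$ elements has an $n$-witness with at most $w(k,n)$ elements and at most $w(k,n)$ facts.

We also need the following standard property of amalgams.

\begin{lem}\label{lem:amalgam}
Let $I=A\cap B$ and suppose that $\tp_n(\As,I)=\tp_n(\Bs,I)$. Then the identity on $A$ is an $n$-match from $\As$ to $\As\cup\Bs$, and likewise for $B$.
\end{lem}
\begin{proof}
Formulas true in $\As$ remain true in the union. Conversely, let $h\colon\Ps\rightarrow\As\cup\Bs$ be a homomorphism with $h(Q)\subseteq A$ and $|P\setminus Q|\leq n$. Let $\Ps'$ have universe $h^{-1}(B)$ and those facts of $\Ps$ that $h$ sends to facts of $\Bs$. If $h^{-1}(B)$ is empty, there is nothing to prove. At most $n$ elements of $P'$ lie outside $h^{-1}(I)$, so \ref{cond:T} gives a homomorphism $\Ps'\rightarrow\As$ that agrees with $h$ on $h^{-1}(I)$. Together with the restriction of $h$ to $h^{-1}(A)$, it forms a homomorphism $\Ps\rightarrow\As$ that agrees with $h$ on $Q$.
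\end{proof}

\subsection{Logical fragments}
An \emph{$\FO$-Datalog program} $\Pi$ is a finite set of rules
\begin{equation}\label{eq:rule}
S_0(\vec v_0)\ \leftarrow\ S_1(\vec v_1),\ \dots,\ S_r(\vec v_r),\ \theta .
\end{equation}
Here $r\geq 0$, the $S_i$ are \emph{intensional} symbols not in $\sigma$, and the \emph{test} $\theta$ is any first-order $\sigma$-formula with equality. The variables of the rule are those in the $\vec v_i$ and the free variables of $\theta$; they range over the whole universe. There is a nullary intensional symbol $\goal$, which occurs only on the left of rules. A \emph{derivation} in $\As$ is a finite rooted tree of rule instances whose tests are true in $\As$, in which the children of each node supply the intensional atoms on its right-hand side. The program \emph{accepts} $\As$ if $\goal$ has a derivation.

The program is \emph{plain} if every test is a conjunction of atoms of $\sigma$. The class accepted by a plain program is closed under homomorphisms. The program is \emph{linear} if $r\leq 1$ in every rule. It is \emph{symmetric} \cite{ELT07} if it is linear and, with each rule $S_0(\vec v_0)\leftarrow S_1(\vec v_1),\theta$ in which $S_0\neq\goal$, it contains $S_1(\vec v_1)\leftarrow S_0(\vec v_0),\theta$.

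\begin{exa}
Consider digraphs with sets of source and target vertices. Write $x\preceq y$ if every in-neighbour and every out-neighbour of $x$ is one of $y$, and $y$ is a source, or a target, whenever $x$ is. Let $\mu(x)$ be the formula $\forall y\,(x\preceq y\rightarrow y\preceq x)$. The linear program
\[ S(x)\leftarrow \mathit{Src}(x)\wedge\mu(x),\qquad S(y)\leftarrow S(x),\ E(x,y)\wedge\mu(y),\qquad \goal\leftarrow S(x),\ \mathit{Tgt}(x) \]
has tests that are not preserved under homomorphisms. Nevertheless it defines reachability, because each vertex of a walk can be replaced by a maximal vertex above it.
\end{exa}

The logic $\pL{k}$ consists of the $k$-variable formulas built from atoms by existential quantification and arbitrary conjunctions and disjunctions. Its fragment $\pRL{k}$ allows only conjunctions in which all conjuncts but at most one are quantifier-free or sentences.

\subsection{Game comonads}
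We use the comonads $\PP_k$ and $\PR_k$ only through the following known characterisation.

\begin{thm}[\cite{Dal05,MS24}; \cite{KV95,DKV02,ADW17}]\label{thm:power}
The following are equivalent for finite structures $\As$ and $\Bs$:
\begin{enumerate}
\item There is a coKleisli morphism $\PR_k\As\rightarrow\Bs$.
\item Every finite structure of pathwidth $<k$ that has a homomorphism to $\As$ has one to $\Bs$.
\item Every sentence of $\pRL{k}$ true in $\As$ is true in $\Bs$.
\end{enumerate}
The same holds with $\PP_k$, treewidth and $\pL{k}$.
\end{thm}

\section{The List Functor}\label{sec:list}

The construction adds to a structure many weakened copies of each element. A weakened copy carries a short list of facts and takes part only in facts lying over those on its list. Letting a vertex record permitted data about its neighbours is a familiar device, used for instance in the universal graphs of H\"aggkvist and Hell \cite{HH93}. Here it is combined with unrestricted copies and then iterated.

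\begin{defi}[list functor]
Let $m,c\geq 1$. For a set $U$, let $\Phi U=\Phi_{m,c}U$ be the set of triples $(u,L,i)$, where $u\in U$, the \emph{name} $i$ lies in $[c]$, and $L$ is either the symbol $*$ or a sequence of at most $m$ atoms over $U$. In the second case the triple \emph{has a list}. The triple \emph{admits} an atom $\alpha$ over $U$ if $L=*$ or $\alpha$ occurs in $L$. Put
\[ \pi(u,L,i)=u,\qquad \iota(u)=(u,*,1),\qquad (\Phi f)(u,L,i)=(fu,fL,i), \]
where $f$ is any function on $U$ and $f*=*$.

For a structure $\As$, the structure $\Phi\As$ has universe $\Phi A$. An atom $\beta$ over $\Phi A$ is a fact of $\Phi\As$ if and only if
\begin{enumerate}
\item $\pi\beta$ is a fact of $\As$; \hfill(\emph{projection})
\item every entry of $\beta$ admits $\pi\beta$. \hfill(\emph{admission})
\end{enumerate}
\end{defi}

The \emph{support} of $(u,L,i)$ consists of $u$ and the entries of the atoms in $L$, if there are any. It has at most $1+\rho m$ elements. The support of a set or tuple is the union of the supports of its members.

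A \emph{tower} is a composite $\Psi$ of finitely many list functors, possibly with different parameters. The identity is a tower. Taking supports repeatedly assigns to each $x\in\Psi U$ a set $\supp_\Psi(x)\subseteq U$. We drop the subscript when it is clear.

\begin{prop}\label{prop:tower}
Let $\Psi$ be a tower.
\begin{enumerate}
\item $\Psi$ is a functor on sets and on structures, and $\As\rightarrow\Psi\As\rightarrow\As$ for every $\As$.
\item There is a number $s(\Psi)$, computable from the parameters, with $|\supp(x)|\leq s(\Psi)$ for all $x$.
\item For $U\subseteq A$, the set $\Psi U$ consists of the $x\in\Psi A$ with $\supp(x)\subseteq U$. The element $(\Psi f)(x)$ depends only on the restriction of $f$ to $\supp(x)$, and its support is $f(\supp(x))$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to treat a single $\Phi$. If $x$ admits $\alpha$, then $(\Phi f)(x)$ admits $f\alpha$, so $\Phi f$ is a homomorphism whenever $f$ is. The map $\pi$ is a homomorphism by the projection condition, and $\iota$ is one because $\iota(u)$ admits every atom. The rest is immediate from the definition.
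\end{proof}

\begin{prop}\label{prop:lift}
If $f\colon U\rightarrow U'$ is an $n$-match from $\As$ to $\Bs$ and $\Psi$ is a tower, then $\Psi f\colon\Psi U\rightarrow\Psi U'$ is an $n$-match from $\Psi\As$ to $\Psi\Bs$.
\end{prop}
\begin{proof}
It suffices to treat a single $\Phi$ and, by symmetry, to verify \ref{cond:T} for the bijection $\Phi f$. Let $h\colon\Ps\rightarrow\Phi\As$ be a homomorphism with $h(Q)\subseteq\Phi U$ and $|P\setminus Q|\leq n$. The set $Q'=\{p\mid\pi h(p)\in U\}$ contains $Q$. Hence there is a homomorphism $d\colon\Ps\rightarrow\Bs$ that agrees with $f\pi h$ on $Q'$. Put
\[ d'(p)=\begin{cases}(\Phi f)(h(p)) & \text{if } p\in Q;\\ \iota(d(p)) & \text{otherwise.}\end{cases} \]
Then $\pi d'=d$, which gives the projection condition. To verify admission, let $\alpha$ be a fact of $\Ps$ with an entry $p$ such that $d'(p)$ has a list. Then $p\in Q$ and $h(p)$ has a list $L$, which contains $\pi h\alpha$. As $L$ consists of atoms over $U$, all entries of $\alpha$ lie in $Q'$. Therefore $d\alpha=f\pi h\alpha$ occurs in $fL$, which is the list of $d'(p)$.
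\end{proof}

\section{Matches and First-Order Equivalence}\label{sec:elim}

A match between arbitrary structures can be extended to a new element so that positive formulas are preserved, but the image may satisfy more formulas than the original. In a tower this can be repaired, by giving the image lists that admit only the facts it needs. A list controls only the immediate neighbours of an element, and only after projecting one level down. We therefore use more levels than a formula has quantified variables.

\begin{lem}[extension]\label{lem:ext}
Given $k$ and $n$, one can compute a tower $\Theta$ and a number $n'$ with the following property. Let $\As$ and $\Bs$ be structures, let $U\subseteq V\subseteq\Theta A$ with $|V|\leq k$, and let $f$ be an $n'$-match from $\As$ to $\Bs$ with domain $\supp_\Theta(U)$. Then the restriction of $\Theta f$ to $U$ extends to an $n$-match from $\Theta\As$ to $\Theta\Bs$ with domain $V$.
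\end{lem}
\begin{proof}
Put
\[ m=w(k,n),\quad D=n+2,\quad c=m+k(1+\rho m)^D,\quad \Phi=\Phi_{m,c},\quad \Theta=\Phi^D,\quad n'=\max(m,n). \]
For $0\leq j\leq D$ write $\As_j=\Phi^j\As$ and $\Bs_j=\Phi^j\Bs$. Let $\Ws$ be an $n$-witness for $V$ in $\As_D$ with at most $m$ elements and at most $m$ facts. Let $g_j\colon\Ws\rightarrow\As_j$ be the restriction of $\pi^{D-j}$, so that $g_D$ is the inclusion.

Put $C_D=U$ and $C_j=\supp_\Phi(C_{j+1})\subseteq A_j$. Thus $C_0$ is the domain of $f$. Let $f_j\colon C_j\rightarrow C'_j$ be the restriction of $\Phi^jf$, where $C'_j\subseteq B_j$ is its image. By Proposition~\ref{prop:lift}, $f_j$ is an $n'$-match from $\As_j$ to $\Bs_j$. Since $|C'_j|\leq k(1+\rho m)^D$, for each $j\geq 1$ we can fix an injection $\nu_j\colon W\rightarrow[c]$ whose image contains no name of an element of $C'_j$.

Call $v\in W$ \emph{$j$-old} if $g_j(v)\in C_j$, and \emph{$j$-new} otherwise. A $(j+1)$-old element is $j$-old.

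\smallskip
\emph{Step 1: constructing the extension.} We define homomorphisms $e_j\colon\Ws\rightarrow\Bs_j$ such that $\pi e_{j+1}=e_j$, and such that $e_j(v)=f_jg_j(v)$ whenever $v$ is $j$-old. Since $|W|\leq n'$, condition \ref{cond:T} for $f$ provides $e_0$. Given $e_j$, put
\[ e_{j+1}(v)=\begin{cases} f_{j+1}g_{j+1}(v) & \text{if $v$ is $(j+1)$-old};\\ (e_j(v),\,L_v,\,\nu_{j+1}(v)) & \text{if $v$ is $(j+1)$-new},\end{cases} \]
where $L_v$ enumerates the atoms $e_j\beta$ for the facts $\beta$ of $\Ws$ that have $v$ as an entry. In both cases $\pi e_{j+1}(v)=e_j(v)$, which gives the projection condition.

To verify admission, let $v$ be an entry of a fact $\beta$ of $\Ws$. If $v$ is $(j+1)$-new, then $e_j\beta$ occurs in $L_v$. Suppose that $v$ is $(j+1)$-old and that $e_{j+1}(v)$ has a list. Then $g_{j+1}(v)$ has a list $L$, and $g_j\beta$ occurs in $L$ because $g_{j+1}$ is a homomorphism. Hence all entries of $\beta$ are $j$-old, and $e_j\beta=f_jg_j\beta$ occurs in $f_jL$, the list of $e_{j+1}(v)$.

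\smallskip
\emph{Step 2: a partial inverse.} For $1\leq j\leq D$ let $K_j=C'_j\cup e_j(W)$. By the choice of names, $e_j$ sends the $j$-new elements injectively into the complement of $C'_j$. There is therefore a well-defined function $t_j\colon K_j\rightarrow A_j$ with
\[ t_j=f_j^{-1}\text{ on } C'_j\qquad\text{and}\qquad t_je_j=g_j . \]
For $1\leq j<D$, checking the two parts of $K_{j+1}$ separately gives $\pi(K_{j+1})\subseteq K_j$ and $\pi t_{j+1}=t_j\pi$ on $K_{j+1}$.

Let $e$ be the restriction of $e_D$ to $V$. It is injective, with inverse given by $t_D$. It agrees with $\Theta f$ on $U$, whose elements are $D$-old. Since $\Ws$ is an $n$-witness and $e_D$ is a homomorphism, $e$ carries $\tp_n(\As_D,V)$ into $\tp_n(\Bs_D,e(V))$. It remains to verify \ref{cond:T} for $e^{-1}$.

\smallskip
\emph{Step 3: following a formula down the tower.} Let $h\colon\Ps\rightarrow\Bs_D$ be a homomorphism with $h(Q)\subseteq e(V)$ and $|P\setminus Q|\leq n$. For $1\leq j\leq D$ put $h_j=\pi^{D-j}h$ and $Q_j=\{p\in P\mid h_j(p)\in K_j\}$. Then
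\[ Q\subseteq Q_D\subseteq Q_{D-1}\subseteq\dots\subseteq Q_1\subseteq P . \]
At most $n$ of these inclusions are strict. As $D=n+2$, there is an $\ell$ with $1\leq\ell<D$ and $Q_\ell=Q_{\ell+1}$.

\smallskip
\emph{Claim:} Let $1\leq j<D$, and let $\alpha$ be a fact of $\Ps$ with an entry $p\in Q_{j+1}$. Write $y=h_{j+1}(p)$.
\begin{enumerate}[label=(\alph*)]
\item If $y$ has no list, then $t_{j+1}(y)$ has no list.
\item If $y$ has a list, then all entries of $\alpha$ lie in $Q_j$, and $t_{j+1}(y)$ admits $t_jh_j\alpha$.
\item If $y\notin C'_{j+1}$, then $y$ has a list and $t_jh_j\alpha$ is a fact of $\As_j$.
\end{enumerate}
To prove the claim, note that $y$ admits $h_j\alpha$. Suppose first that $y=f_{j+1}(x)$ with $x\in C_{j+1}$, so that $t_{j+1}(y)=x$. Then $y$ has a list exactly when $x$ does. If $x$ has the list $L$, then $h_j\alpha$ occurs in $f_jL$. Its entries therefore lie in $C'_j$, and $t_jh_j\alpha$ occurs in $L$.

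Otherwise $y=e_{j+1}(v)$ for a $(j+1)$-new element $v$, and $y$ has the list $L_v$. So $h_j\alpha=e_j\beta$ for some fact $\beta$ of $\Ws$ with $v$ as an entry. The entries of $h_j\alpha$ therefore lie in $K_j$, and $t_jh_j\alpha=g_j\beta$. Since $g_{j+1}$ is a homomorphism, $g_j\beta$ is a fact of $\As_j$ admitted by $g_{j+1}(v)=t_{j+1}(y)$. This proves the claim.

\smallskip
\emph{Step 4: transferring it back.} For $j=\ell,\dots,D$ we construct a homomorphism $d_j\colon\Ps\rightarrow\As_j$ that agrees with $t_jh_j$ on $Q_j$.

For the base case, let $O=\{p\mid h_\ell(p)\in C'_\ell\}\subseteq Q_\ell$. Apply \ref{cond:T} for $f_\ell^{-1}$ to the substructure of $\Ps$ induced on $O\cup(P\setminus Q_\ell)$, if this set is non-empty. We obtain a homomorphism from that substructure to $\As_\ell$ which agrees with $t_\ell h_\ell$ on $O$. Extend it to a function $d_\ell$ on $P$ by using $t_\ell h_\ell$ on $Q_\ell\setminus O$. The only facts $\alpha$ left to check have an entry $p\in Q_\ell\setminus O$. By the choice of $\ell$ we have $p\in Q_{\ell+1}$. Moreover $h_{\ell+1}(p)\notin C'_{\ell+1}$, since $\pi(C'_{\ell+1})\subseteq C'_\ell$. By (b) and (c), $d_\ell\alpha=t_\ell h_\ell\alpha$ is a fact of $\As_\ell$.

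For the inductive step, put
\[ d_{j+1}(p)=\begin{cases} t_{j+1}h_{j+1}(p) & \text{if } p\in Q_{j+1};\\ \iota(d_j(p)) & \text{otherwise.}\end{cases} \]
Then $\pi d_{j+1}=d_j$, because $Q_{j+1}\subseteq Q_j$ and $\pi t_{j+1}=t_j\pi$. To verify admission, let $p$ be an entry of a fact $\alpha$ such that $d_{j+1}(p)$ has a list. Then $p\in Q_{j+1}$, and $h_{j+1}(p)$ has a list by (a). By (b), $d_j\alpha=t_jh_j\alpha$ is admitted by $d_{j+1}(p)$.

The final homomorphism $d_D$ agrees with $t_Dh=e^{-1}h$ on $Q$, as required.
\end{proof}

Each application of the lemma answers one move of the Ehrenfeucht--Fra\"iss\'e game.

\begin{thm}[elimination]\label{thm:elim}
Given $k,q\geq 0$, one can compute a tower $\Psi$ and a number $n$ with the following property. Let $\As$ and $\Bs$ be structures, let $\vec x$ be a tuple of at most $k$ elements of $\Psi\As$, and let $f$ be an $n$-match from $\As$ to $\Bs$ whose domain contains $\supp_\Psi(\vec x)$. Then
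\[ (\Psi\As,\vec x)\ \equiv_q\ (\Psi\Bs,(\Psi f)(\vec x)). \]
\end{thm}
\begin{proof}
We use induction on $q$, for all $k$ simultaneously. We may assume that the domain of $f$ is exactly $\supp_\Psi(\vec x)$.

\emph{Base Case:} For $q=0$ take the identity tower and $n=1$. Matches are partial isomorphisms.

\emph{Inductive Step:} Let $\Psi_1$ and $n_1$ work for $(k+1,q)$. Apply Lemma~\ref{lem:ext} to $(k+1)\,s(\Psi_1)$ and $n_1$, obtaining a tower $\Theta$ and a number $n$. We show that $\Psi=\Psi_1\Theta$ and $n$ work for $(k,q+1)$.

Let $y\in\Psi A$. Put $U=\supp_{\Psi_1}(\vec x)$ and $V=\supp_{\Psi_1}(\vec x,y)$. These are subsets of $\Theta A$, and $\supp_\Theta(U)$ is the domain of $f$. The lemma gives an $n_1$-match $e$ from $\Theta\As$ to $\Theta\Bs$ with domain $V$ that agrees with $\Theta f$ on $U$. In particular $(\Psi_1e)(\vec x)=(\Psi f)(\vec x)$. The induction hypothesis, applied to $\Theta\As$ and $\Theta\Bs$, yields
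\[ (\Psi\As,\vec x,y)\ \equiv_q\ (\Psi\Bs,(\Psi f)(\vec x),(\Psi_1e)(y)). \]
The same argument with $f^{-1}$ answers any element of $\Psi B$. These are the back-and-forth conditions for $\equiv_{q+1}$.
\end{proof}

\begin{cor}[Rossman \cite{Ros08}]
A first-order sentence preserved under homomorphisms of finite structures is equivalent on them to an existential positive sentence.
\end{cor}
\begin{proof}
Let the sentence $\phi$ have rank $q$, and take $\Psi$ and $n$ for $(0,q)$. Suppose $\As\models\phi$, and let $\Ws$ be an $n$-witness for $\varnothing$ in $\As$ with at most $w(0,n)$ elements. Then $\As\rightarrow\Psi\As\equiv_q\Psi\Ws\rightarrow\Ws$, so $\Ws\models\phi$. Thus $\phi$ holds exactly in the structures that receive a homomorphism from one of its models of size at most $w(0,n)$.
\end{proof}

\section{Preservation Theorems}\label{sec:pres}

Theorem~\ref{thm:elim} applies to every tuple of $\Psi\As$, and each tuple involves boundedly many elements of $\As$. This lets us treat the steps of a recursion one at a time.

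\subsection{Preservation theorem for Datalog}
Following the idea of Feder and Vardi \cite{FV03}, we record negative information in the names of the intensional symbols, and then build a structure along a derivation in which that information is true.

\begin{prop}\label{prop:compile}
From an $\FO$-Datalog program $\Pi$ one can compute a tower $\Psi$ and a plain program $\Pi^+$ such that the following are equivalent for every structure $\As$:
\begin{enumerate}
\item $\Pi^+$ accepts $\As$.
\item There is a structure $\Fs$ with $\Fs\rightarrow\As$ such that $\Pi$ accepts $\Psi\Fs$.
\end{enumerate}
If $\Pi$ is linear, or symmetric, then so is $\Pi^+$.
\end{prop}
\begin{proof}
Suppose that each rule of $\Pi$ has at most $k$ variables and each test has rank at most $q$. Take $\Psi$ and $n$ from Theorem~\ref{thm:elim}, and put $l=w(k\,s(\Psi),n)$.

A tuple $\vec x$ over $\Psi W$ is a finite expression in the elements of its support. Let $\langle\vec x\rangle$ enumerate $\supp(\vec x)$ in order of first occurrence in this expression. The enumeration commutes with bijective renamings. For an intensional symbol $S\neq\goal$, a structure $\Ws$ and a tuple $\vec x$ over $\Psi W$ of the arity of $S$, consider the triple
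\[ \bigl(S,\ \vec x,\ \tp_n(\Ws,\supp(\vec x))\bigr) \]
up to bijective renaming of $\supp(\vec x)$. There are finitely many classes of such triples. We make each class an intensional symbol of arity $|\supp(\vec x)|$, and write $S^{\Ws}[\vec x]$ for the atom with this symbol and the arguments $\langle\vec x\rangle$. For $S=\goal$ this notation just means $\goal$.

Fix a set $Z$ of $l$ variables. Take a rule \eqref{eq:rule} of $\Pi$, a structure $\Ws$ with $W\subseteq Z$, and an assignment $a$ of the variables of the rule in $\Psi W$ such that $\Psi\Ws\models\theta(a)$. For every such choice, $\Pi^+$ has the rule
\[ S_0^{\Ws}[a\vec v_0]\ \leftarrow\ S_1^{\Ws}[a\vec v_1],\ \dots,\ S_r^{\Ws}[a\vec v_r],\ \textstyle\bigwedge\{\alpha\mid\alpha\text{ is a fact of }\Ws\}. \]
This is a finite, computable, plain program. The number $r$ is unchanged, and reversing a rule of $\Pi$ reverses the rules that it produces. So linearity and symmetry are retained.

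$(2)\Rightarrow(1)$. As $\Pi^+$ is plain, it suffices to show that it accepts $\Fs$. We show by induction on derivations that if $\Pi$ derives $S(\vec x)$ in $\Psi\Fs$, then $\Pi^+$ derives $S^{\Fs}[\vec x]$ in $\Fs$. Suppose that the last step uses the rule \eqref{eq:rule} with the assignment $a$. Let $U\subseteq F$ be the support of the values of $a$, and let $\Ws$ be an $n$-witness for $U$ in $\Fs$ with at most $l$ elements. The identity on $U$ is an $n$-match from $\Fs$ to $\Ws$. Hence $\Psi\Ws\models\theta(a)$ by Theorem~\ref{thm:elim}, and $S_i^{\Ws}[a\vec v_i]=S_i^{\Fs}[a\vec v_i]$ for every $i$. Renaming $W$ into $Z$ gives a rule of $\Pi^+$. Instantiate its variables by the inverse renaming. The facts of $\Ws$ hold in $\Fs$, and the intensional premises are derivable by the induction hypothesis. So the rule derives $S_0^{\Fs}[a\vec v_0]$.

$(1)\Rightarrow(2)$. Consider a derivation of $\goal$ by $\Pi^+$ in $\As$. Each node $t$ comes with a rule of $\Pi$ having a test $\theta_t$, a structure $\Ws_t$, and an assignment $a_t$ with $\Psi\Ws_t\models\theta_t(a_t)$. The values of the variables give a homomorphism $b_t\colon\Ws_t\rightarrow\As$, where variables that do not occur in the rule are sent anywhere.

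Let $t'$ be a child of $t$. Let $S^{\Ws_t}[\vec x]$ be the premise that it supplies, and let $S^{\Ws_{t'}}[\vec x']$ be the left-hand side of its rule. These two atoms have the same symbol. Hence there is an $n$-match from $\Ws_{t'}$ to $\Ws_t$ with domain $\supp(\vec x')$ that carries $\vec x'$ to $\vec x$, and therefore $\langle\vec x'\rangle$ to $\langle\vec x\rangle$. The two atoms also have the same instance, so $b_{t'}\langle\vec x'\rangle=b_t\langle\vec x\rangle$.

Working from the root downwards, rename the elements of each $\Ws_{t'}$ so that this match becomes the identity on the set $I_{t'}=\supp(\vec x)$, and so that all other elements of $W_{t'}$ are fresh. Rename $a_{t'}$ and $b_{t'}$ accordingly. Then $\vec x'=\vec x$, and $b_{t'}$ agrees with $b_t$ on $I_{t'}$. Let $\Fs$ be the union of all the $\Ws_t$. The union of the $b_t$ is a homomorphism $\Fs\rightarrow\As$.

We verify that the identity on each $W_t$ is an $n$-match from $\Ws_t$ to $\Fs$. Add the structures one at a time, parents before children, and suppose that the statement holds for the current union $\Fs'$. If $t'$ is the next node and $t$ is its parent, then $F'\cap W_{t'}=I_{t'}$ and
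\[ \tp_n(\Fs',I_{t'})=\tp_n(\Ws_t,I_{t'})=\tp_n(\Ws_{t'},I_{t'}). \]
By Lemma~\ref{lem:amalgam}, the statement holds for $\Fs'\cup\Ws_{t'}$.

Theorem~\ref{thm:elim} now gives $\Psi\Fs\models\theta_t(a_t)$ for every $t$. After the renaming, the conclusion at each child is the corresponding premise at its parent. So the assignments $a_t$ form a derivation of $\goal$ by $\Pi$ in $\Psi\Fs$.
\end{proof}

We state the main theorem in a form that includes promise problems. A \emph{homomorphism problem} is a pair $(\Yes,\No)$ of disjoint classes of finite structures such that, whenever $\As\rightarrow\Bs$, we have that $\As\in\Yes$ implies $\Bs\in\Yes$ and that $\Bs\in\No$ implies $\As\in\No$. A program \emph{solves} the problem if it accepts every member of $\Yes$ and no member of $\No$.

\begin{thm}[preservation]\label{thm:main}
The following are equivalent for every homomorphism problem:
\begin{enumerate}
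\item It is solved by an $\FO$-Datalog program.
\item It is solved by a plain Datalog program.
\end{enumerate}
The same holds for linear programs and for symmetric programs, and the translation is effective. In particular, if $\Pi$ is preserved under homomorphisms of finite structures, then $\Pi$ and $\Pi^+$ accept the same finite structures.
\end{thm}
\begin{proof}
Only $(1)\Rightarrow(2)$ needs proof. Let $\Pi$ solve $(\Yes,\No)$, and apply Proposition~\ref{prop:compile}. If $\As\in\Yes$, then $\Psi\As\in\Yes$, so $\Pi$ accepts $\Psi\As$ and $\Pi^+$ accepts $\As$. If $\As\in\No$ and $\Fs\rightarrow\As$, then $\Psi\Fs\rightarrow\As$, so $\Psi\Fs\in\No$ and $\Pi$ rejects it. Hence $\Pi^+$ rejects $\As$. For the last statement, let $\Yes$ be the class accepted by $\Pi$ and $\No$ its complement.
\end{proof}

\subsection{Preservation theorem for the pebbling and pebble-relation comonads}
Let $k\geq 1$. Up to equivalence there are finitely many first-order formulas $\theta(x_1,\dots,x_k)$ of rank at most $q$. Let $\As^{k,q}$ be the structure on $A$ that has the $k$-ary relations defined by these formulas. A sentence of $\pL{k}[\FO_q]$ is a sentence of $\pL{k}$ in this new signature, and it holds in $\As$ if it holds in $\As^{k,q}$. We define $\pRL{k}[\FO_q]$ in the same way. In other words, first-order formulas of rank at most $q$ may be used as atoms.

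\begin{thm}\label{thm:comonad}
For all $k$ and $q$ there are a tower $\Psi$ and a number $l$ such that, for all finite $\As$ and $\Bs$,
\[ \PR_l\As\rightarrow\Bs\quad\Longrightarrow\quad \PR_k\bigl((\Psi\As)^{k,q}\bigr)\rightarrow\bigl(\Psi(\As\times\Bs)\bigr)^{k,q}. \]
The same holds with $\PP$ in place of $\PR$.
\end{thm}
\begin{proof}
Take $\Psi$ and $n$ from Theorem~\ref{thm:elim}, and put $l=w(k\,s(\Psi),n)$. We use condition (2) of Theorem~\ref{thm:power}. Let $\Gs$ have a decomposition over a path $T$ (a tree, in the case of $\PP$) with bags $\lambda(t)$ of size at most $k$. Let $h\colon\Gs\rightarrow(\Psi\As)^{k,q}$ be a homomorphism.

Put $U_t=\supp(h(\lambda(t)))$, and let $\Ws_t$ be an $n$-witness for $U_t$ in $\As$ with at most $l$ elements. Form $\Fs$ from disjoint copies of the $\Ws_t$ by identifying, for each edge $tt'$ of $T$, the two copies of every element of $U_t\cap U_{t'}$. Then $\Fs\rightarrow\As$, and the copies are the bags of a decomposition of $\Fs$ over $T$ of width $<l$. By hypothesis there is a homomorphism $\Fs\rightarrow\Bs$. It amounts to homomorphisms $b_t\colon\Ws_t\rightarrow\Bs$ such that $b_t$ and $b_{t'}$ agree on $U_t\cap U_{t'}$ for each edge $tt'$.

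Define $f_t(u)=(u,b_t(u))$ for $u\in U_t$. This injection is an $n$-match from $\As$ to $\As\times\Bs$. Indeed, it preserves the formulas of the type because it extends to a homomorphism on the witness $\Ws_t$, and its inverse extends to the projection $\As\times\Bs\rightarrow\As$.

For $z\in\lambda(t)$ put $h'(z)=(\Psi f_t)(h(z))$. If $z$ also lies in an adjacent bag $\lambda(t')$, then $\supp(h(z))\subseteq U_t\cap U_{t'}$, so $t'$ gives the same value. The nodes whose bags contain $z$ form a connected set, so $h'$ is well defined. The entries of each fact of $\Gs$ lie in one bag. By Theorem~\ref{thm:elim}, $h'$ is therefore a homomorphism $\Gs\rightarrow(\Psi(\As\times\Bs))^{k,q}$.
\end{proof}

\begin{cor}\label{cor:inf}
With $l$ as above, every sentence of $\pRL{k}[\FO_q]$ that is preserved under homomorphisms of finite structures is equivalent on them to a sentence of $\pRL{l}$. The same holds for $\pL{k}[\FO_q]$ and $\pL{l}$.
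\end{cor}
\begin{proof}
Let $\phi$ be the sentence, and suppose that $\As\models\phi$ and $\PR_l\As\rightarrow\Bs$. Then $\Psi\As\models\phi$ by preservation. Theorems~\ref{thm:comonad} and~\ref{thm:power} give $\Psi(\As\times\Bs)\models\phi$, and preservation gives $\Bs\models\phi$. So for each finite model $\As$ and finite non-model $\Bs$, Theorem~\ref{thm:power} provides a sentence $\psi_{\As,\Bs}$ of $\pRL{l}$ that is true in $\As$ and false in $\Bs$. The sentence $\bigvee_{\As}\bigwedge_{\Bs}\psi_{\As,\Bs}$, taken over isomorphism types, is as required. The second case is identical.
\end{proof}

\subsection{Constraint satisfaction and bounded pathwidth duality}
Any two templates $\Bs\rightarrow\Bs'$, finite or infinite, define the homomorphism problem
\[ \Yes=\{\As\mid\As\not\rightarrow\Bs'\},\qquad \No=\{\As\mid\As\rightarrow\Bs\}. \]
This is the problem of refuting instances of the promise CSP of $(\Bs,\Bs')$, and of the CSP of $\Bs$ when $\Bs=\Bs'$.

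A \emph{first-order interpretation} builds from a structure a new one, possibly in another signature. Its universe is a finite disjoint union of definable sets of tuples, optionally factored by a definable congruence, and its relations are definable. No order on the input is available. It is a \emph{first-order reduction} from $(\Yes,\No)$ to $(\Yes',\No')$ if it sends $\Yes$ into $\Yes'$ and $\No$ into $\No'$. It need not respect homomorphisms.

\begin{cor}\label{cor:red}
If a homomorphism problem has a first-order reduction to a problem solved by a plain Datalog program, then it is solved by a plain Datalog program. The same holds for linear and for symmetric programs.
\end{cor}
\begin{proof}
We may omit the factoring, since a structure is homomorphically equivalent to its quotient by a congruence. Make a copy of each intensional symbol and each rule for every way of placing its arguments or variables in the summands of the universe. Replace variables by tuples, replace input atoms by their defining formulas, and add the formulas defining the summands to the tests. The result is an $\FO$-Datalog program of the same kind that solves the first problem. Apply Theorem~\ref{thm:main}.
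\end{proof}

\emph{Reachability} asks whether a digraph has a path from a set of sources to a set of targets. The \emph{path system problem} asks whether the closure of the sources under a given ternary relation, read as `$x$ and $y$ yield $z$', meets the targets.

Consider sentences $\exists\vec S\,\forall\vec v\,\bigwedge_i(\theta_i\rightarrow\gamma_i)$, where each $\theta_i$ is a first-order $\sigma$-formula and each $\gamma_i$ is a possibly empty disjunction of literals in the symbols $\vec S$. Such a sentence is \emph{second-order Krom} if each $\gamma_i$ has at most two literals, and \emph{second-order Horn} if each has at most one positive literal (cf.\ \cite{Gra92}).

\begin{thm}\label{thm:csp}
The following are equivalent for every homomorphism problem $(\Yes,\No)$:
\begin{enumerate}
\item It is solved by a plain linear Datalog program.
\item It has a first-order reduction to reachability.
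\item Some second-order Krom sentence is true on $\No$ and false on $\Yes$.
\end{enumerate}
These conditions imply bounded pathwidth duality: for some $l$, every member of $\Yes$ receives a homomorphism from a structure of pathwidth $<l$ outside $\No$. The same holds with Datalog, path systems, second-order Horn sentences and treewidth.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Take the instances of intensional atoms as vertices and $\goal$ as the only target. Instances of rules with true tests give the sources when $r=0$ and the edges when $r=1$. For a non-linear program, first use auxiliary symbols to arrange that $r\in\{0,2\}$ in each rule; the same construction then gives a path system.

$(2)\Rightarrow(1)$. Reachability is defined by a plain linear program, and the path system problem by a plain program. Apply Corollary~\ref{cor:red}.

$(1)\Rightarrow(3)$. Read the rules as implications, with $\goal$ replaced by falsehood.

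$(3)\Rightarrow(1)$. On a given structure, a Krom sentence amounts to a 2-CNF formula whose variables are the instances of the $\vec S$-atoms. It is false exactly when there is an empty clause, or when the implication graph has a closed walk through some literal and its negation. A linear $\FO$-Datalog program detects this by storing the initial literal, the current literal, and whether the negation of the initial literal has been visited. The clauses of a Horn sentence are already the rules of an $\FO$-Datalog program for its negation, with $\goal$ as the conclusion of the clauses that have no positive literal. In both cases Theorem~\ref{thm:main} applies.

Finally, let a plain program solve the problem, with at most $l$ variables in each rule, and let $\As\in\Yes$. Glue copies of the tests along a derivation of $\goal$ in $\As$, identifying the arguments of each premise with those of the conclusion that supplies it. The resulting structure maps to $\As$. It is accepted, so it lies outside $\No$. The derivation gives it a decomposition of width $<l$, which is a path decomposition if the program is linear.
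\end{proof}

\section{Conclusion}\label{sec:concl}
We have shown that negation and universal quantification over the input add nothing to the power of Datalog, linear Datalog or symmetric Datalog on homomorphism problems. The same is true of the infinitary logics of the pebbling and pebble-relation comonads, up to a change in the number of variables. All of these results come from one functor on finite structures, on whose values first-order types reduce to positive types.

Several questions are not settled here.
\begin{itemize}
\item Every problem in $\mathbf{NL}$ reduces to reachability by a first-order interpretation that may use an order on the input \cite{Imm87}. For finite templates, bounded pathwidth duality is equivalent to solvability in linear Datalog \cite{Dal05}. By Theorem~\ref{thm:csp}, Dalmau's question is therefore exactly whether the order can be avoided for finite-template CSPs. Our method does not address reductions that use the order. For path systems the order cannot be avoided, since linear equations modulo $2$ are solvable in polynomial time but not in Datalog \cite{FV98}.

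\item In our logics, negation and universal quantification are never applied to recursively defined relations. Some such restriction is needed for Theorem~\ref{thm:main}, by \cite{DK08}. We do not know whether Corollary~\ref{cor:inf} extends to full transitive closure logic, with $\pRL{l}$ as the target, or to full finite-variable infinitary logic, with $\pL{l}$ as the target.

\item Our bound on $l$ is non-elementary in $q$ and depends on the signature. For first-order sentences, no loss in quantifier rank is necessary \cite{Ros25}. It would be interesting to know whether $l$ can be taken polynomial in $k+q$.
\end{itemize}

\end{document}
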